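\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\rmd}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Curve shortening and closed orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We give a short proof of the theorem of Suhr and Zehmisch
  on periodic motions of prescribed energy
  for mechanical systems with non-compact energy surface.
  It consists of Birkhoff's curve shortening with fixed end points
  and one integral estimate.
  The metric only needs to be complete,
  and the periodic motion obtained is a brake orbit.
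\end{abstract}

\maketitle


\section{Introduction\label{intro}}

A Riemannian manifold $(Q,g)$ and a smooth {\bf potential} $V$ on $Q$
determine a mechanical system with {\bf Hamiltonian}
\[
H(u)=\frac12|u|^2+V\big(\pi(u)\big),
\]
where $\pi\colon T^*Q\to Q$ is the projection.
With $U=-V$ and $\ddot q=\nabla_{\!\dot q\,}\dot q$,
the motions $q=\pi(u)$ are the solutions of
\begin{equation}
  \label{newton}
  \ddot q=\grad_qU,
\end{equation}
and the {\bf energy} $\frac12|\dot q|^2-U(q)$ is constant along each of them.
A classical problem asks for a periodic motion of given energy.
We normalize this energy to be zero
and suppose that the {\bf energy surface} $M=\{H=0\}$
is regular and meets the zero section.

If $M$ is compact, a periodic motion always exists.
Seifert \cite{sei48} treated the case in which $\pi(M)$ is a ball.
The general case is due to Bolotin \cite{bol78},
Gluck and Ziller \cite{glzi83}, Hayashi \cite{hay83},
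and Benci \cite{ben84}; see also the survey \cite{koz85}.

A constant force on the line shows that
further hypotheses are needed when $M$ is not compact.
Offin \cite{off87} obtained periodic motions
when $\pi(M)$ has disconnected boundary
and $V$ obeys growth conditions.
Van den Berg, Pasquotto, and Vandervorst \cite{bpv09}
found a homological criterion for $Q=\R^n$.
Together with Rot \cite{bprv16} they extended it to manifolds with flat ends,
under a hypothesis on the homology of the free loop space.
Suhr and Zehmisch \cite{suze16} removed that hypothesis
and replaced flat ends by bounded geometry.
The last three papers apply a linking argument
to a penalized action functional on the Hilbert manifold of loops.
The proof in \cite{suze16} also uses harmonic coordinates
and the cancellation of Morse handles.
The purpose of this note is to prove the theorem of \cite{suze16}
without any of these tools.

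\subsection{The theorem}

Let $(Q,g)$ be a connected and complete Riemannian manifold
of dimension $n$, without boundary.
We assume that
\[
V^{-1}(0)\neq\emptyset
\qquad\text{and}\qquad
\grad V\neq0\;\;\text{on}\;\;V^{-1}(0).
\label{reg}\tag{REG}
\]
The closure $\bar N$ of the {\bf negative set} $N=\{V<0\}$
is then a manifold with boundary $\partial N=V^{-1}(0)$.
The topological hypothesis is that
\[
H_*(\bar N,\partial N)\neq0
\label{lnk}\tag{LNK}
\]
in some degree, for singular homology with some coefficient group.
At infinity we impose two conditions.
First, for some compact set $\hat Q\subset Q$ and some $K>0$,
\[
|\grad V|\geq\frac1K
\quad\text{and}\quad
|\Hess V|\leq K|\grad V|
\qquad\text{on}\;\;Q\setminus\hat Q.
\label{ac1}\tag{AC$_1$}
\]
Second, for a fixed point $o\in Q$,
\[
\frac{|\Hess_qV|}{|\grad_qV|^2}\longrightarrow0
\qquad\text{as}\;\;\dist(o,q)\to\infty.
\label{ac2}\tag{AC$_2'$}
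\]
A {\bf brake orbit} is a non-constant solution of \eqref{newton}
with $\dot q(0)=0$ and $\dot q(T)=0$ for some $T>0$.

\begin{thm}
  If \eqref{reg}, \eqref{lnk}, \eqref{ac1}, and \eqref{ac2} hold,
  there is a brake orbit of energy zero.
  In particular, $\ddot q=\grad_qU$ has
  a non-constant contractible periodic solution
  with $\frac12|\dot q|^2=U(q)$.
\end{thm}

\begin{rem}
  This contains the main theorem of \cite{suze16}.
  The hypotheses there are \eqref{reg}, \eqref{lnk}, \eqref{ac1},
  a positive injectivity radius, bounded Ricci curvature,
  and $|\Hess V|/|\grad V|\to0$ at infinity.
  A positive injectivity radius implies completeness.
  The last condition implies \eqref{ac2},
  because $|\grad V|\geq1/K$ outside $\hat Q$.
  The curvature bound is not needed.
\end{rem}

The proof looks at the {\bf forbidden set}
\[
B=\{U<0\}=Q\setminus\bar N.
\]
In Section \ref{jacobi} we raise the energy to $\eps>0$.
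The Jacobi metric then becomes non-degenerate on $\bar N$
and extends to a complete metric on $Q$.
In Section \ref{comp} we show that
geodesics of bounded length which leave $B$ and come back
produce a brake orbit as $\eps\to0$.
In Section \ref{short} we show that such geodesics exist:
otherwise curve shortening would push every relative homotopy class into $B$.
Their end points are held fixed in this process
and no boundary condition is imposed on their velocity.
For this reason the non-compactness of $Q$
causes no difficulty in the existence part.

The ingredients have the following origins.
Relative homotopy classes, curve shortening for modified Jacobi metrics,
and limits of geodesics ending near $\partial N$
belong to the classical treatment of the compact case
\cite{sei48,bol78,glzi83,hay83};
a limit lemma of this type is \cite[Lemma 2.7]{ggp20}.
Lemma \ref{convex} is a version, with a length bound,
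of the principle that a totally convex set
carries the homotopy type of the ambient manifold,
see Cheeger and Gromoll \cite{chgr72} and Bangert \cite{ban81}.
Its proof is Birkhoff's shortening process \cite{bir17}.
Lemma \ref{bounds} modifies the period estimate
of \cite{bpv09,bprv16,suze16}:
we normalize the test vector field differently,
so that the speed is bounded along with the period.
The second derivative test \eqref{test} is used in \cite[Section 3.2]{suze16}.
No result of these papers is assumed below.

\subsection{Closed characteristics}

The Legendre transformation lifts a periodic motion of energy zero
to a closed orbit of the Hamiltonian flow on $M$,
that is, to a {\bf closed characteristic}.

\begin{cor}
  Under the hypotheses of the theorem there is a closed characteristic on $M$.
  For $n\geq2$ there is one that is contractible in $M$.
\end{cor}

Indeed, let $T$ be the first positive zero of $\dot q$ for the brake orbit $q$.
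In a parallel orthonormal frame, the pull-back of $M$ along $q|_{[0,T]}$ is
\[
\big\{(t,p)\in[0,T]\times\R^n\,:\,|p|^2=2U\big(q(t)\big)\big\}.
\]
This space is homeomorphic to $S^n$,
and the closed characteristic factors through it.


\section{The Jacobi metric\label{jacobi}}

\subsection{Brake orbits\label{brake}}

Equation \eqref{newton} is invariant under time reversal.
A solution on $[0,T]$ with $\dot q(0)=0$ and $\dot q(T)=0$
therefore extends, by $q(T+t)=q(T-t)$, to a $2T$-periodic solution.
The resulting loop factors through the interval $[0,T]$,
so it is contractible.
Thus the second assertion of the theorem follows from the first.

\subsection{Chords\label{chords}}

Let $\eps>0$.
An {\bf $\eps$-chord} is a solution $q\colon[0,T]\to Q$ of \eqref{newton} with
\[
\frac12|\dot q|^2=U(q)+\eps
\]
that starts and ends in $B$ but is not contained in $B$.
Its {\bf action} is $\int_0^T|\dot q|^2\rmd t$.
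Every $\eps$-chord satisfies
\begin{equation}
  \label{ends}
  U(q)\geq-\eps,\qquad
  |\dot q(0)|^2<2\eps,\qquad
  |\dot q(T)|^2<2\eps.
\end{equation}
The function $U\circ q$ attains its maximum at an interior time $s\in(0,T)$.
Its second derivative is $|\grad U|^2+\Hess U(\dot q,\dot q)$,
and hence
\begin{equation}
  \label{test}
  |\grad_{q(s)}U|^2\leq|\Hess_{q(s)}U|\;|\dot q(s)|^2.
\end{equation}

\subsection{A complete metric\label{metric}}

For $\eps\in(0,1)$ choose a smooth non-decreasing function
$\varphi_\eps\colon\R\to[\eps/4,\infty)$
with $\varphi_\eps(r)=r+\eps$ for $r\geq-\eps/2$.
Put $U_\eps=\varphi_\eps\circ U$ and $g_\eps=2U_\eps\,g$.
Then
\begin{equation}
  \label{compare}
  \frac{\eps}{2}\,g\leq g_\eps\leq2\big(|U|+1\big)\,g.
\end{equation}
By the first inequality $g_\eps$ is a complete Riemannian metric on $Q$.

\begin{lem}
  \label{maupertuis}
  Suppose that a $g_\eps$-geodesic of $g_\eps$-length at most $\ell$
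  starts and ends in $B$ but is not contained in $B$.
  Then there is an $\eps$-chord of action at most $\ell$.
\end{lem}

\begin{proof}
  The unit cotangent bundle of $g_\eps$
  is the regular zero level of the Hamiltonian
  $\frac12|u|^2-U_\eps\big(\pi(u)\big)$.
  Two Hamiltonians have the same orbits on a common regular level.
  So the geodesic can be reparametrized as a solution of
  $\ddot q=\grad_qU_\eps$ with $\frac12|\dot q|^2=U_\eps(q)$;
  this is the Maupertuis--Jacobi principle.
  Its $g_\eps$-length is
  $\int\sqrt{2U_\eps(q)}\,|\dot q|\,\rmd t=\int|\dot q|^2\rmd t$.

  Pick a time at which $q\notin B$,
  and restrict $q$ to the component of $\{t:U(q(t))\geq-\eps/2\}$
  containing that time.
  At each end of this interval either $U(q)=-\eps/2$
  or $q$ is an end point of the geodesic.
  In both cases $q\in B$.
  On $\{U\geq-\eps/2\}$ we have $U_\eps=U+\eps$ and $\grad U_\eps=\grad U$.
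  After a time shift the restriction is therefore an $\eps$-chord.
\end{proof}


\section{Compactness\label{comp}}

In this section we use \eqref{reg}, \eqref{ac1}, and \eqref{ac2}
to prove the following.

\begin{prop}
  \label{limit}
  Let $\ell>0$ and $\eps_\nu\to0$.
  If for each $\nu$ there is an $\eps_\nu$-chord of action at most $\ell$,
  then there is a brake orbit of energy zero.
\end{prop}

\subsection{Time and speed}

Consider the function and the vector field
\[
w=\sqrt{1+|\grad U|^2},\qquad\xi=\frac{\grad U}{w}.
\]
There are constants $C>0$ and $c\in(0,\frac12)$ such that
\begin{equation}
  \label{constants}
  |\Hess U|\leq Cw
  \quad\text{and}\quad
  \max\big(|U|,|\grad U|\big)\geq c
  \qquad\text{on}\;\;Q.
\end{equation}
Outside $\hat Q$ this follows from \eqref{ac1},
and on $\hat Q$ from compactness and \eqref{reg}.

\begin{lem}
  \label{bounds}
  For every $\ell>0$ there is $R>0$ such that
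  all $\eps$-chords $q\colon[0,T]\to Q$ with $\eps<c$ and action at most $\ell$
  satisfy $T\leq R$ and $|\dot q|\leq R$.
\end{lem}

\begin{proof}
  We have $|\xi|<1$ and
  $w\nabla_v\xi=\nabla_v\grad U-\Hess U(v,\xi)\,\xi$,
  so $|\nabla_v\xi|\leq2C|v|$.
  Along $q$ this gives
  \[
  \frac{\rmd}{\rmd t}\langle\xi,\dot q\rangle
  =\langle\xi,\grad U\rangle+\langle\nabla_{\!\dot q\,}\xi,\dot q\rangle
  \geq w|\xi|^2-2C|\dot q|^2.
  \]
  By \eqref{ends} the speed at both ends is less than $1$.
  Integration yields
  \[
  \int_0^Tw|\xi|^2\,\rmd t\leq2+2C\ell.
  \]
  At times with $|\grad U|\geq c$ we have $|\xi|^2\geq c^2/2$.
  At all other times $w<2$ and $|U|\geq c$.
  Since $U\geq-\eps>-c$ along $q$, the latter means $U\geq c$,
  so that $|\dot q|^2\geq2c$.
  In either case
  $w\leq2c^{-2}w|\xi|^2+c^{-1}|\dot q|^2$.
  Therefore
  \[
  1+\int_0^Tw\,\rmd t\leq1+\frac{4+4C\ell}{c^2}+\frac{\ell}{c}=:R.
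  \]
  Now $w\geq1$ gives $T\leq R$,
  and $|\ddot q|\leq w$ gives
  $|\dot q(t)|\leq|\dot q(0)|+\int_0^Tw\,\rmd t\leq R$.
\end{proof}

\subsection{The limit}

\begin{proof}[{\bf Proof of Proposition \ref{limit}}]
  Let $q_\nu\colon[0,T_\nu]\to Q$ be the chords,
  where we may assume $\eps_\nu<c$,
  and let $s_\nu$ be a maximum point of $U\circ q_\nu$.
  By \eqref{test} and Lemma \ref{bounds}
  the point $q_\nu(s_\nu)$ belongs to the set
  \[
  \big\{|\grad U|^2\leq R^2|\Hess U|\big\},
  \]
  which is bounded by \eqref{ac2}.
  Each $q_\nu$ has speed at most $R$ and length at most $R^2$.
  As $g$ is complete,
  all the curves $\dot q_\nu$ lie in one compact subset of $TQ$.

  Pass to a subsequence with
  $q_\nu(0)\to p$, $T_\nu\to T$, and $s_\nu\to s\in[0,T]$.
  From $q_\nu(0)\in B$ and \eqref{ends}
  we get $U(p)=0$ and $\dot q_\nu(0)\to0\in T_pQ$.
  Let $q$ be the maximal solution of \eqref{newton} that starts at rest at $p$.
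  It has energy zero.
  It is not constant, since $\grad_pU\neq0$ by \eqref{reg}.
  By continuous dependence on initial values,
  $\dot q(t)$ cannot leave the above compact set for $0\leq t<T$.
  Hence $q$ is defined on a neighbourhood of $[0,T]$, and
  \[
  \dot q(s)=\lim\dot q_\nu(s_\nu),\qquad
  \dot q(T)=\lim\dot q_\nu(T_\nu)=0.
  \]
  If $T=0$, then $s=0$,
  and the limit of \eqref{test} reads $|\grad_pU|^2\leq0$,
  which is false.
  So $T>0$ and $q$ is a brake orbit.
\end{proof}


\section{Curve shortening\label{short}}

Combined with Proposition \ref{limit} and Section \ref{brake},
the next statement completes the proof of the theorem.
It uses only completeness, \eqref{reg}, and \eqref{lnk}.

\begin{prop}
  \label{existence}
  There is $\ell>0$ such that for every $\eps\in(0,1)$
  there is an $\eps$-chord of action at most $\ell$.
\end{prop}

\subsection{An essential cube}

Let $I=[0,1]$ and $k\geq1$,
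and write the points of $I^k$ as $(y,t)\in I^{k-1}\times I$.
A map $(I^k,\partial I^k)\to(Q,B)$ is {\bf compressible}
if it is homotopic, through such maps of pairs, to a map with image in $B$.

\begin{lem}
  \label{cube}
  For some $k\geq1$ there is a smooth map
  $f\colon(I^k,\partial I^k)\to(Q,B)$ that is not compressible.
\end{lem}

\begin{proof}
  By \eqref{reg} the set $B$ is not empty,
  and $\bar B$ and $\bar N$ are manifolds with common boundary $\partial N$.
  Collars of $\partial N$ and excision give
  \[
  H_*(Q,B)\cong H_*(Q,\bar B)\cong H_*(\bar N,\partial N)\neq0.
  \]
  Suppose that all continuous maps $(I^k,\partial I^k)\to(Q,B)$, $k\geq1$,
  are compressible.
  Then $\pi_k(Q,B,b)$ is trivial for all $k\geq1$ and $b\in B$,
  see \cite[Section 4.1]{hat02}.
  As $Q$ is connected, $B\hookrightarrow Q$ is a weak homotopy equivalence.
  But a weak homotopy equivalence induces isomorphisms in singular homology
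  with any coefficients \cite[Proposition 4.21]{hat02},
  a contradiction.
  So some continuous map is not compressible.
  Because $B$ is open, a sufficiently close smooth approximation
  is homotopic to it as a map of pairs.
\end{proof}

\subsection{Polygons}

In the following lemma and its proof,
geodesics, lengths, and the distance $d$ refer to the metric $h$.

\begin{lem}
  \label{convex}
  Let $h$ be a complete Riemannian metric on $Q$ and $\ell>0$.
  Assume that every geodesic of length at most $\ell$
  with both end points in $B$ is contained in $B$.
  Then every smooth map $f\colon(I^k,\partial I^k)\to(Q,B)$
  with $|\partial_tf|_h\leq\ell$ is compressible.
\end{lem}

\begin{proof}
  The set $A$ of points at distance at most $\ell$ from $f(I^k)$ is compact.
  So we can choose $m\geq2$ such that any two points of $A$
  at distance at most $2\ell/m$
  are joined by a unique minimizing geodesic,
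  depending continuously on the two points
  \cite[Corollary 10.8]{mil63}.
  We call these geodesics {\bf short}.
  By assumption, a short geodesic with end points in $B$ lies in $B$.

  Let $P$ be the compact space of {\bf polygons}
  $x=(x_0,\ldots,x_m)\in Q^{m+1}$
  with $x_0\in f(I^k)$ and $d(x_{i-1},x_i)\leq\ell/m$ for all $i$.
  Joining consecutive vertices by short geodesics
  defines a path $\gamma_x\colon I\to A$ with $\gamma_x(i/m)=x_i$.
  It has speed at most $\ell$ and depends continuously on $x$.
  For $0<i<m$ let $D_i\colon P\to P$ be the continuous map
  that replaces $x_i$ by the midpoint
  of the short geodesic from $x_{i-1}$ to $x_{i+1}$.
  Set
  \[
  D=D_{m-1}\circ\cdots\circ D_1,
  \qquad
  E(x)=\sum_{i=1}^md(x_{i-1},x_i)^2.
  \]
  With $a=d(x_{i-1},x_i)$ and $b=d(x_i,x_{i+1})$ we have
  \[
  \tfrac12\,d(x_{i-1},x_{i+1})^2\leq\tfrac12(a+b)^2\leq a^2+b^2,
  \]
  and equality throughout forces $x_i$ to be the midpoint.
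  Thus $E(D_ix)<E(x)$ unless $D_ix=x$.
  It follows that $E(Dx)\leq E(x)$,
  with equality only if $x$ is fixed by all $D_i$.
  In that case $\gamma_x$ is a geodesic.

  The set $P_B=P\cap B^{m+1}$ is open in $P$.
  It is mapped into itself by each $D_i$,
  and $\gamma_x$ lies in $B$ for $x\in P_B$.
  We claim that if $x\in P$ has $x_0,x_m\in B$,
  then $D^jx\in P_B$ for some $j$.
  Let $z$ be an accumulation point of the sequence $D^jx$.
  Since $E(D^jx)$ is monotone, $E(Dz)=E(z)$.
  So $\gamma_z$ is a geodesic of length at most $\ell$ from $x_0$ to $x_m$.
  By assumption $z\in P_B$, and the claim follows because $P_B$ is open.

  Apply this to the polygons
  \[
  x(y)=\big(f(y,0),f(y,1/m),\ldots,f(y,1)\big),\qquad y\in I^{k-1}.
  \]
  The open sets $\{y:D^jx(y)\in P_B\}$ increase with $j$ and cover $I^{k-1}$.
  By compactness there is one $j$ with $D^jx(y)\in P_B$ for all $y$.

  Now form a finite sequence of continuous maps $I^k\to A$.
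  The first is $f$ and the second is $(y,t)\mapsto\gamma_{x(y)}(t)$.
  The others arise from the second
  by applying to $x(y)$, one at a time,
  the $j(m-1)$ moves $D_i$ that make up $D^j$.
  The last map has image in $B$.
  Every map in the sequence sends $\partial I^k$ to $B$,
  because the end vertices never move
  and $x(y)\in P_B$ for $y\in\partial I^{k-1}$.
  Two consecutive maps have speed at most $\ell$ in $t$,
  and they agree at all the times $t=i/m$ except possibly one interior time.
  They are therefore pointwise at distance at most $2\ell/m$.
  The short geodesics between them give a homotopy,
  and this homotopy keeps $\partial I^k$ in $B$.
  Hence $f$ is compressible.
\end{proof}

\subsection{End of the proof}

\begin{proof}[{\bf Proof of Proposition \ref{existence}}]
  Take $f$ from Lemma \ref{cube}, and choose $\ell>0$ with
  \[
  2\big(|U\circ f|+1\big)\,|\partial_tf|_g^2\leq\ell^2
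  \qquad\text{on}\;\;I^k.
  \]
  Let $\eps\in(0,1)$.
  By \eqref{compare} the metric $g_\eps$ is complete
  and $|\partial_tf|_{g_\eps}\leq\ell$.
  Since $f$ is not compressible,
  Lemma \ref{convex} shows that some $g_\eps$-geodesic of length at most $\ell$
  starts and ends in $B$ without being contained in $B$.
  Lemma \ref{maupertuis} turns it into an $\eps$-chord of action at most $\ell$.
\end{proof}

\begin{rem}
  Condition \eqref{lnk} was used only in Lemma \ref{cube}.
  The theorem therefore remains true under the weaker hypothesis
  that the inclusion $\{V>0\}\hookrightarrow Q$
  is not a weak homotopy equivalence.
\end{rem}


\begin{thebibliography}{99}

\bibitem{ban81}
  V. Bangert,
  Totally convex sets in complete Riemannian manifolds,
  {\it J. Differential Geom.} {\bf 16} (1981), 333--345.

\bibitem{ben84}
  V. Benci,
  Closed geodesics for the Jacobi metric and periodic solutions
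  of prescribed energy of natural Hamiltonian systems,
  {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 1} (1984), 401--412.

\bibitem{bprv16}
  J. B. van den Berg, F. Pasquotto, T. O. Rot, R. C. A. M. Vandervorst,
  On periodic orbits in cotangent bundles of non-compact manifolds,
  {\it J. Symplectic Geom.} {\bf 14} (2016), 1145--1173; arXiv:1303.6461.

\bibitem{bpv09}
  J. B. van den Berg, F. Pasquotto, R. C. Vandervorst,
  Closed characteristics on non-compact hypersurfaces in $\R^{2n}$,
  {\it Math. Ann.} {\bf 343} (2009), 247--284.

\bibitem{bir17}
  G. D. Birkhoff,
  Dynamical systems with two degrees of freedom,
  {\it Trans. Amer. Math. Soc.} {\bf 18} (1917), 199--300.

\bibitem{bol78}
  S. V. Bolotin,
  Libration motions of natural dynamical systems,
  {\it Vestnik Moskov. Univ. Ser. I Mat. Mekh.} (1978), no.~6, 72--77.

\bibitem{chgr72}
  J. Cheeger, D. Gromoll,
  On the structure of complete manifolds of nonnegative curvature,
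  {\it Ann. of Math. (2)} {\bf 96} (1972), 413--443.

\bibitem{ggp20}
  R. Giamb\`o, F. Giannoni, P. Piccione,
  Multiple orthogonal geodesic chords and a proof of Seifert's conjecture
  on brake orbits,
  arXiv:2002.09687.

\bibitem{glzi83}
  H. Gluck, W. Ziller,
  Existence of periodic motions of conservative systems,
  in: {\it Seminar on Minimal Submanifolds},
  Ann. of Math. Stud. {\bf 103}, Princeton Univ. Press, 1983, 65--98.

\bibitem{hat02}
  A. Hatcher,
  {\it Algebraic Topology},
  Cambridge Univ. Press, 2002.

\bibitem{hay83}
  K. Hayashi,
  Periodic solution of classical Hamiltonian systems,
  {\it Tokyo J. Math.} {\bf 6} (1983), 473--486.

\bibitem{koz85}
  V. V. Kozlov,
  Calculus of variations in the large and classical mechanics,
  {\it Russian Math. Surveys} {\bf 40} (1985), no.~2, 37--71.

\bibitem{mil63}
  J. Milnor,
  {\it Morse Theory},
  Ann. of Math. Stud. {\bf 51}, Princeton Univ. Press, 1963.

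\bibitem{off87}
  D. Offin,
  A class of periodic orbits in classical mechanics,
  {\it J. Differential Equations} {\bf 66} (1987), 90--117.

\bibitem{sei48}
  H. Seifert,
  Periodische Bewegungen mechanischer Systeme,
  {\it Math. Z.} {\bf 51} (1948), 197--216.

\bibitem{suze16}
  S. Suhr, K. Zehmisch,
  Linking and closed orbits,
  {\it Abh. Math. Semin. Univ. Hambg.} {\bf 86} (2016), 133--150; arXiv:1305.2799.

\end{thebibliography}

\end{document}
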